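\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\usepackage[small]{titlesec}
\usepackage[margin=3cm]{geometry}
\theoremstyle{change}
\allowdisplaybreaks

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{{\mathbf m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{{\rm tr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }

\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
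\end{center}
\begin{center}
{\bf\Large The operator-valued gamma function of a symmetric cone}

\vspace{4ex}
\begin{minipage}{0.88\textwidth}
\small{\sc Abstract.} We evaluate the operator-valued gamma integral of Godement and Gross--Kunze for every irreducible symmetric cone and every irreducible finite-dimensional representation of its automorphism group. On the highest weight space it is given by Euler gamma functions times an ordered product of explicit operators coming from subgroups of real rank one. We also factor its determinant on each multiplicity space for the maximal compact subgroup, and find the exact order of each of its poles. As an application we compute the archimedean operator in the Petersson and Rankin--Selberg formulas for vector-valued Siegel modular forms of any degree and weight.
\end{minipage}
\end{center}

\section{Introduction}
The gamma function of a symmetric cone, computed by Siegel and Gindikin, supplies the archimedean constants in the theory of scalar-valued modular forms on tube domains. For vector-valued forms its place is taken by an operator. In the case of positive definite real $r\times r$ matrices and an irreducible representation $\rho$ of $\GL(r,\C)$, this operator is
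\begin{equation}\label{introeq}
 \Gamma_\rho(s)=\int_{y>0}\rho(y)\,e^{-\tr(y)}\det(y)^{s-\frac{r+1}2}\,dy.
\end{equation}
It goes back to Godement \cite{Go}, and was studied for other cones by Gross and Kunze \cite{GK} and by Ding and Gross \cite{DG}. One needs it to write down the $L^2$-models of holomorphic discrete series representations (\cite{GK}, \cite{DG}, \cite{FOO}), to normalize holomorphic projection \cite{M}, and to unfold Rankin--Selberg integrals \cite{BM}. For general $\rho$ it has remained an unevaluated integral.

Here we evaluate $\Gamma_\rho(s)$ for all $\rho$ and all irreducible symmetric cones, including the exceptional one. Let the cone have rank $r$ and Peirce constant $d$, so that $d=1$ in (\ref{introeq}). Let $(\lambda_1,\ldots,\lambda_r)$ be the highest restricted weight of $\rho$, and put $z_j=s+\lambda_j+(r+1-2j)\frac d2$. Our first result (Theorem \ref{productthm}) says that, for $v$ in the highest restricted weight space,
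$$
 \Gamma_\rho(s)v=\Gamma(z_1)\cdots\Gamma(z_r)\prod_{i<j}C_{ij}\Big(\frac{z_i+z_j}2\Big)v.
$$
The $C_{ij}$ are Harish-Chandra $C$-functions of groups $\Spin(d+1,1)$, whose eigenvalues are known quotients of gamma functions, and they are multiplied in a prescribed order. The formula determines $\Gamma_\rho(s)$, because this operator commutes with the maximal compact subgroup $K$.

The factors have many zeros and poles that cancel in the product, so two further results are needed to describe the divisor. Theorem \ref{detthm} gives the determinant of $\Gamma_\rho(s)$ on the multiplicity space of each $K$-type, as a power of Gindikin's gamma function times explicit linear factors. Theorem \ref{polethm} gives the order of every pole. For example, the poles of (\ref{introeq}), counted with their orders, are those of
$$
 \prod_{k=1}^r\Gamma\Big(s+b_k-\frac{k-1}2\Big),\qquad b_k=\max_{i+j=r+k}\Big\lceil\frac{\lambda_i+\lambda_j}2\Big\rceil.
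$$
One cannot ask in addition for a formula expressing the eigenvalues as products of gamma functions. We show in Sect.\ \ref{examplesec} that already for $r=3$ they need not be meromorphic in $s$.

The closest earlier results concern rank two, where all $K$-types have multiplicity one. Gross and Holman \cite{GH} treated all weights for the cone of hermitian $2\times2$ matrices. Maurischat \cite{M} computed (\ref{introeq}) for $r=2$, and for the exterior powers of the standard representation in any rank, and left the general case open. Related Laplace transforms for special families of representations are studied in \cite{C1}, \cite{C2} and \cite{HN}. We know of no earlier evaluation for general $\rho$ on any cone of rank at least three.

Section \ref{prelimsec} fixes notation. In Sect.\ \ref{productsec} we prove the product formula by a variant of the rank one reduction of Gindikin and Karpelevich \cite{GiK}. The eigenvalues of the $C_{ij}$ are quoted from \cite{EKM}. In Sect.\ \ref{detsec} we use a first-order system of differential equations to identify the elementary divisors of $\Gamma_\rho(s)$ with the generic fibre of a Jantzen filtration. The determinant then follows from Jantzen's sum formula \cite{J}. Section \ref{polesec} combines this identification with the theorem of Bai, Hunziker, Xie and Zierau \cite{BHXZ} on associated varieties. Siegel modular forms are considered in Sect.\ \ref{applicationsec}.

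\section{Definitions and preliminaries}\label{prelimsec}
\subsection{Jordan algebras and groups}
Our reference for symmetric cones is \cite{FK}. Let $V$ be a simple Euclidean Jordan algebra of rank $r$ and dimension $n=r+r(r-1)\frac d2$, with unit $e$, determinant $\Delta$, inner product $(x|y)=\tr(xy)$ and open cone of squares $\Omega$. Let $L(x)$ be multiplication by $x$, and put
$$
 P(x)=2L(x)^2-L(x^2),\qquad x\bx y=L(xy)+[L(x),L(y)].
$$
Fix a Jordan frame $c_1,\ldots,c_r$, with Peirce decomposition $V=\bigoplus_{i\leq j}V_{ij}$. On $\bigoplus_{i<j}V_{ij}$ we use the norm $\|x\|^2=\frac12(x|x)$ and the corresponding Lebesgue measure. Its product with the coordinate measures on the lines $\R c_j$ is denoted by $dy$. The measure $d^*y=\Delta(y)^{-n/r}dy$ on $\Omega$ is invariant.

The automorphism group of $\Omega$ has Lie algebra $\g=\mathfrak k\oplus L(V)$, with Cartan involution $\theta(T)=-T^*$. Let $G=\R\times G'$ be the group with Lie algebra $\g$ for which $G'$ is the analytic subgroup for $[\g,\g]$ of the simply connected complex group. Every finite-dimensional representation of $\g$ integrates to $G$. The stabilizer $K$ of $e$ is a maximal compact subgroup. We write $g^*=\theta(g)^{-1}$. For $y\in\Omega$ let $p(y)=\exp(2L(\log y))\in G$. Then $p(ge)=gg^*$, and hence
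\begin{equation}\label{pequiveq}
 p(gy)=g\,p(y)\,g^*.
\end{equation}
For real symmetric matrices, $G=\GL(r,\R)^+$ and $p(y)$ is the matrix $y$ itself.

Let $\mathfrak a$ be the span of the elements $H_j=2L(c_j)$, and let $\varepsilon_1,\ldots,\varepsilon_r$ be the dual basis. The restricted roots are the $\varepsilon_i-\varepsilon_j$, with $d$-dimensional root spaces $\g_{ij}=V_{ij}\bx c_j$. Let $N$ and $\bar N$ be the subgroups corresponding to $i<j$ and to $i>j$. For $x\in U_i:=\bigoplus_{j>i}V_{ij}$ put $\bar n_i(x)=\exp(2x\bx c_i)$. This defines a homomorphism $U_i\to\bar N$. By \cite{FK}, Sect.\ VI.3, the element $\bar n_i(x)$ fixes the kernel of $L(c_i)$ pointwise, and
\begin{equation}\label{frobeq}
 \bar n_i(x)c_i=c_i+x+(e-c_i)x^2,\qquad\tr(\bar n_i(x)c_i)=1+\|x\|^2.
\end{equation}
Every $y\in\Omega$ can be written uniquely as
\begin{equation}\label{gausseq}
 y=\bar n_1(x_1)\cdots\bar n_{r-1}(x_{r-1})\,(a_1c_1+\ldots+a_rc_r),\qquad x_i\in U_i,\;a_j>0.
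\end{equation}

\subsection{The scalar gamma function}
In the coordinates (\ref{gausseq}) let $\Delta_\m(y)=a_1^{m_1}\cdots a_r^{m_r}$. If $\m$ is a partition, meaning that $m_1\geq\ldots\geq m_r\geq0$ are integers, then $\Delta_\m$ is a polynomial of degree $|\m|=\sum m_j$ and generates an irreducible $G$-module $\mathcal P_\m$. These modules are pairwise inequivalent, and their sum is the ring $\C[V]$ of complex polynomials on $V$ (\cite{FK}, Theorem XI.2.4). Put
$$
 \Gamma_\Omega(s+\m)=\pi^{\frac{n-r}2}\prod_{j=1}^r\Gamma\Big(s+m_j-(j-1)\frac d2\Big),
$$
and
\begin{equation}\label{pocheq}
 (s)_\m=\frac{\Gamma_\Omega(s+\m)}{\Gamma_\Omega(s)}=\prod_{j=1}^r\prod_{l=1}^{m_j}\Big(s+l-1-(j-1)\frac d2\Big).
\end{equation}
For $q\in\mathcal P_\m$, $x\in\Omega$ and ${\rm Re}(s)>(r-1)\frac d2$ we have (\cite{FK}, Lemma XI.2.3)
\begin{equation}\label{laplaceeq}
 \int_\Omega e^{-(x|y)}q(y)\Delta(y)^s\,d^*y=\Gamma_\Omega(s+\m)\,\Delta(x)^{-s}q(x^{-1}).
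\end{equation}
Moreover, $\Delta(y)^{m_1}q(y^{-1})$ lies in $\mathcal P_{m_1-\m^*}$, where $\m^*=(m_r,\ldots,m_1)$; see \cite{FK}, Sect.\ VII.1.

\subsection{The operator-valued gamma function}
Let $(\rho,W)$ be an irreducible, finite-dimensional complex representation of $G$. Its highest restricted weight is denoted by $\lambda=\sum\lambda_j\varepsilon_j$. The corresponding weight space is the space $W^N$ of $N$-fixed vectors. For ${\rm Re}(s)$ large we define
\begin{equation}\label{gammadefeq}
 \Gamma_\rho(s)=\int_\Omega F(y)\,e^{-\tr(y)}\Delta(y)^s\,d^*y,\qquad F(y)=\rho(p(y)).
\end{equation}
By (\ref{pequiveq}) this operator commutes with $\rho(K)$.

Let $\chi$ be the character of $G$ with $\chi(p(y))=\Delta(y)$, and write $\rho_t=\rho\otimes\chi^t$. Passing from $\rho$ to $\rho_t$ only shifts $s$. \emph{We therefore assume from now on that $\lambda_r$ is a non-negative integer.} Then $\lambda$ is a partition, all restricted weights of $\rho$ have non-negative integer coordinates, and $W$ has an inner product for which $\rho(g^*)=\rho(g)^*$.

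Decomposing $F$ according to the spaces $\mathcal P_\m$ is a familiar device; compare \cite{C1} and \cite{HN}. We need the following form of it.

\begin{lemma}\label{polylemma}
 The function $F$ is a homogeneous polynomial of degree $|\lambda|$. Write $F=\sum_{\m\in\mathcal M(\rho)}F_\m$ with non-zero $F_\m\in\mathcal P_\m\otimes\End(W)$. Then the operators $F_\m(e)$ are linearly independent, and
 \begin{equation}\label{expansioneq}
  \Gamma_\rho(s)=\Gamma_\Omega(s)\,Q(s),\qquad Q(s)=\sum_{\m\in\mathcal M(\rho)}(s)_\m F_\m(e).
 \end{equation}
 The polynomial $Q(s)$ has leading term $s^{|\lambda|}\,{\rm id}_W$.
\end{lemma}
\pf By (\ref{pequiveq}), the matrix entries of $F$ span a finite-dimensional, completely reducible $G$-module of functions on $\Omega$. Each irreducible summand is generated by an $\bar N$-invariant eigenfunction of $\mathfrak a$, hence by some $\Delta_\m$. Its weight $-2\m$ is anti-dominant, so $m_1\geq\ldots\geq m_r$. Restricting to the points $\sum a_jc_j$ shows that $\m$ is a restricted weight of $\rho$. Thus $\m$ is a partition of $|\lambda|$, which proves the first assertion. We also see that $\m\in\mathcal M(\rho)$ if and only if $\Delta_\m$ is a linear combination of entries of $F$.

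The projection onto $\mathcal P_\m$ commutes with $G$, so that
\begin{equation}\label{Fmequiveq}
 F_\m(gy)=\rho(g)F_\m(y)\rho(g)^*.
\end{equation}
It follows that $F_\m(e)\neq0$, and that the values of $F_\m$ span a copy of the dual of $\mathcal P_\m$ in $\End(W)$, for the action $A\mapsto\rho(g)A\rho(g)^*$. These modules are inequivalent, whence the linear independence. The remaining assertions follow from (\ref{laplaceeq}) and $F(e)={\rm id}_W$.\qed

The lemma provides the meromorphic continuation of $\Gamma_\rho$. It is not an evaluation, since it identifies neither the operators $F_\m(e)$ nor the set $\mathcal M(\rho)$.

\subsection{Subgroups of real rank one}
For $i<j$, the spaces $\g_{ij}$ and $\g_{ji}$ generate a subalgebra isomorphic to $\mathfrak{so}(d+1,1)$. This gives a homomorphism $\Spin(d+1,1)\to G$, which maps $\Spin(d+1)$ into $K$. The centralizer of $H_i-H_j$ in $\Spin(d+1)$ is $\Spin(d)$. For $x\in V_{ij}$, a calculation in $\SL(2,\R)$ gives the Iwasawa decomposition
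\begin{equation}\label{iwasawaeq}
 \bar n_i(x)\in k_{ij}(x)\,\exp\big(\log(t)(H_i-H_j)\big)\exp(\g_{ij}),\qquad t=(1+\|x\|^2)^{1/2},
\end{equation}
where $k_{ij}(x)=\exp\big(\frac{2\arctan\|x\|}{\|x\|}(x\bx c_i-c_i\bx x)\big)\in K$. The \emph{$C$-function} of this subgroup is
\begin{equation}\label{Cdefeq}
 C_{ij}(\nu)=\int_{V_{ij}}(1+\|x\|^2)^{-\nu-\frac d2}\,\rho(k_{ij}(x))\,dx,\qquad{\rm Re}(\nu)>0.
\end{equation}
If $\rho|_K$ is replaced by another representation $\tau$ of $K$, we write $C_{ij}^\tau(\nu)$.

These operators are computed in \cite{EKM}. Consider an irreducible representation of $\Spin(d+1)$ with highest weight $(\xi_a)$, $1\leq a\leq\frac{d+1}2$, and in it an irreducible representation of $\Spin(d)$ with highest weight $(\xi'_a)$, $1\leq a\leq\frac d2$. Put $\ell_a=\xi_a+\frac{d+1}2-a$ and $\ell'_a=\xi'_a+\frac d2-a$. With our measure, $C_{ij}(\nu)$ acts on the latter space by the scalar
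\begin{equation}\label{Cformulaeq}
 \pi^{\frac d2}\,\eta(\nu)\,\frac{\prod_a\Gamma(\nu+\ell'_a)\,\Gamma(\nu-\ell'_a)}{\prod_a\Gamma(\nu+\frac12+\ell_a)\,\Gamma(\nu+\frac12-\ell_a)},\qquad
 \eta(\nu)=\begin{cases}1&\text{if $d$ is even},\\ \Gamma(\nu)\Gamma(\nu+\frac12)&\text{if $d$ is odd}.\end{cases}
\end{equation}

\subsection{The conformal Lie algebra}\label{confsec}
Let $\hat\g$ be the space of vector fields $X(x)=w_0+Tx+P(x)w$ on $V$, where $w_0,w\in V$ and $T\in\g$. The derivative $X'(x)=T+2x\bx w$ lies in $\g$. With the bracket $[X,Y]=X'Y-Y'X$ we obtain a simple graded Lie algebra $\hat\g=V\oplus\g\oplus\bar V$. The involution $\theta$ extends to $\hat\g$ and interchanges $V$ and $\bar V$. The pair $(\hat\g_\C,\g_\C)$ is isomorphic to the complexified symmetric pair of the tube domain $V+i\Omega$; see \cite{FK}, Chapter X.

Choose a $\theta$-stable Cartan subalgebra $\h\supset\mathfrak a$ of $\g$, and a system $\Sigma^+$ of positive roots of $\g_\C$ compatible with $N$. Let $\delta$ be its half-sum, $\mu$ the highest weight of $\rho$, and $\zeta$ the differential of $\chi$. Put
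\begin{equation}\label{zdefeq}
 \Lambda(s)=\mu+\delta+s\zeta,\qquad z_j=\langle\Lambda(s),H_j\rangle=s+\lambda_j+(r+1-2j)\frac d2.
\end{equation}
Let $\Psi$ be the set of weights of $\h$ on $V_\C$. Then $\Sigma^+\cup\Psi$ is a positive system for $\hat\g_\C$, with half-sum $\hat\delta=\delta+\frac nr\zeta$. The highest element of $\Psi$ is $2\varepsilon_1$. The lowest is $2\varepsilon_r$, which is a long simple root with coroot $H_r$. For $\beta\in\Psi$, the coefficient of this simple coroot in $\beta^\vee$ is $\langle\zeta,\beta^\vee\rangle$. It equals $1$ if $\beta$ is long and $2$ if $\beta$ is short. The reflection in $\beta$ is denoted by $\sigma_\beta$.

If $\xi\in\h_\C^*$ is integral for $\Sigma^+$, let $\mathcal W(\xi)$ be the virtual representation of $G$ given by Weyl's character formula. It is zero if $\xi$ is singular for $\Sigma^+$. Otherwise it is ${\rm sgn}(\sigma)$ times the irreducible representation of highest weight $\sigma\xi-\delta$, where $\sigma$ is the element of the Weyl group of $\g_\C$ for which $\sigma\xi$ is dominant.

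\section{The product formula}\label{productsec}
Throughout the calculations of this section ${\rm Re}(s)$ is large. Since $\rho(\bar n_i(x))$ is a polynomial in $x$, all integrals then converge absolutely.

\subsection{Triangular coordinates}
For $i\leq l$ let $U_{il}=V_{i,i+1}\oplus\ldots\oplus V_{il}$, so that $U_{ii}=0$ and $U_{ir}=U_i$. Define
$$
 I_{il}=\int_{U_{il}}(1+\|x\|^2)^{-z_i}\,\rho(\bar n_i(x))\,dx,\qquad I_{ii}={\rm id}_W,\qquad I_i=I_{ir}.
$$
\begin{lemma}\label{triangularlemma}
 For $v\in W^N$ we have $\Gamma_\rho(s)v=\Gamma(z_1)\cdots\Gamma(z_r)\,I_1I_2\cdots I_{r-1}v$.
\end{lemma}
\pf We use the coordinates (\ref{gausseq}), with $x_r=0$. By (\ref{frobeq}) and the statement preceding it, $y=\sum_ja_j\big(c_j+x_j+(e-c_j)x_j^2\big)$. The Jacobian matrix is triangular, with determinant $\prod_ja_j^{(r-j)d}$. Since $\Delta(y)=\prod_ja_j$, we obtain
$$
 d^*y=\prod_{j=1}^ra_j^{(r+1-2j)\frac d2}\,\frac{da_j}{a_j}\;dx_1\cdots dx_{r-1},\qquad\tr(y)=\sum_{j=1}^ra_j(1+\|x_j\|^2).
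$$
Let $\bar n=\bar n_1(x_1)\cdots\bar n_{r-1}(x_{r-1})$. By (\ref{pequiveq}), $p(y)=\bar n\exp(\sum\log(a_j)H_j)\bar n^*$. The element $\bar n^*$ lies in $N$, and so $F(y)v=\prod_ja_j^{\lambda_j}\cdot\rho(\bar n)v$. The integral over $a_j$ in (\ref{gammadefeq}) is therefore $\Gamma(z_j)(1+\|x_j\|^2)^{-z_j}$, and the lemma follows.\qed

\subsection{Reduction to real rank one}
\begin{lemma}\label{columnlemma}
 For $i<l$ and $v\in W^N$ we have $I_{il}\,v=C_{il}\big(\frac{z_i+z_l}2\big)I_{i,l-1}\,v$.
\end{lemma}
\pf Write $x\in U_{il}$ as $x'+x''$ with $x'\in U_{i,l-1}$ and $x''\in V_{il}$, and let $t=(1+\|x''\|^2)^{1/2}$. Applying (\ref{iwasawaeq}) to $x''$, we get
$$
 \bar n_i(x)=\bar n_i(x'')\bar n_i(x')=k_{il}(x'')\,a\,\exp(Y)\exp(X),
$$
where $a=\exp(\log(t)(H_i-H_l))$, $Y\in\g_{il}$ and $X=2x'\bx c_i\in\bigoplus_{i<j<l}\g_{ji}$. The element $[Y,X]$ lies in $\bigoplus_{i<j<l}\g_{jl}$, hence in the Lie algebra of $N$. It commutes with $X$ and $Y$, because the relevant sums of roots are neither roots nor zero. Therefore $\exp(Y)\exp(X)\in\exp(X)N$. We also have $a\,\bar n_i(x')a^{-1}=\bar n_i(x'/t)$ and $\rho(a)v=t^{\lambda_i-\lambda_l}v$. Consequently,
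$$
 \rho(\bar n_i(x))v=t^{\lambda_i-\lambda_l}\,\rho(k_{il}(x''))\,\rho(\bar n_i(x'/t))v.
$$
Now replace $x'$ by $tx'$. The Jacobian is $t^{(l-i-1)d}$, and $1+\|x\|^2$ becomes $t^2(1+\|x'\|^2)$. The integral over $x'$ gives $I_{i,l-1}v$. The total exponent of $t$ is
$$
 -2z_i+\lambda_i-\lambda_l+(l-i-1)d=-z_i-z_l-d,
$$
since $z_i-z_l=\lambda_i-\lambda_l+(l-i)d$. By (\ref{Cdefeq}), the integral over $x''$ is $C_{il}(\frac{z_i+z_l}2)$.\qed

\subsection{Evaluation of the gamma function}
\begin{theorem}\label{productthm}
 Let $z_1,\ldots,z_r$ be as in (\ref{zdefeq}), and put
 $$
  D_i=C_{ir}\Big(\frac{z_i+z_r}2\Big)\,C_{i,r-1}\Big(\frac{z_i+z_{r-1}}2\Big)\cdots C_{i,i+1}\Big(\frac{z_i+z_{i+1}}2\Big),
 $$
 with $C_{ij}$ given by (\ref{Cformulaeq}). Then, as meromorphic functions of $s$,
 \begin{equation}\label{producteq}
  \Gamma_\rho(s)\rho(k)v=\Gamma(z_1)\cdots\Gamma(z_r)\,\rho(k)\,D_{r-1}\cdots D_2D_1\,v\qquad(k\in K,\;v\in W^N).
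 \end{equation}
 The vectors $\rho(k)v$ span $W$.
\end{theorem}
\pf The last statement follows from the Iwasawa decomposition and the irreducibility of $W$. Since $\Gamma_\rho(s)$ commutes with $K$, we may take $k=1$.

By Lemma \ref{columnlemma}, $I_iv=D_iv$. If $i<j<l$, then $k_{jl}(x)$ is an automorphism of $V$ fixing $c_1,\ldots,c_i$. It acts on $U_i$ by an isometry, and so $\rho(k_{jl}(x))$ commutes with $I_i$. Hence $D_j$ commutes with $I_i$ whenever $j>i$. It follows that
$$
 I_1\cdots I_{r-2}I_{r-1}v=I_1\cdots I_{r-2}D_{r-1}v=D_{r-1}I_1\cdots I_{r-2}v=\ldots=D_{r-1}\cdots D_1v.
$$
Lemma \ref{triangularlemma} now gives (\ref{producteq}) for large ${\rm Re}(s)$, and both sides are meromorphic.\qed

\noindent{\bf Remark:} Let $\tau$ be an irreducible representation of $K$. An element $\psi$ of the multiplicity space $\Hom_K(W,\tau)$ is determined by its restriction to $W^N$, and (\ref{producteq}) says that
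\begin{equation}\label{tauproducteq}
 (\psi\circ\Gamma_\rho(s))\big|_{W^N}=\Gamma(z_1)\cdots\Gamma(z_r)\,D^\tau_{r-1}\cdots D^\tau_1\,\psi\big|_{W^N}.
\end{equation}
The matrices $D_i^\tau$ have size $\dim\tau$, and depend on $\rho$ and $s$ only through $z_1,\ldots,z_r$. In particular, the eigenvalue of $\Gamma_\rho(s)$ on a $K$-fixed vector is
\begin{equation}\label{sphericaleq}
 \pi^{\frac{n-r}2}\prod_j\Gamma(z_j)\prod_{i<j}\frac{\Gamma(\frac{z_i+z_j}2)}{\Gamma(\frac{z_i+z_j+d}2)}.
\end{equation}
For trivial $\rho$ this telescopes to $\Gamma_\Omega(s)$.

\section{The determinant}\label{detsec}
In this section we fix $u\in\C$ and study $\Gamma_\rho(s)$ near $s=u$. Put
$$
 \Gamma^\circ(s)=S(s)\Gamma_\rho(s),\qquad S(s)=\prod_{j=1}^r\sin\pi\Big(s-(j-1)\frac d2\Big).
$$
The function $S(s)\Gamma_\Omega(s)$ is entire, and its order at $u$ is
\begin{equation}\label{omegaeq}
 \omega(u)=\#\Big\{j\in\{1,\ldots,r\}:\:u-(j-1)\frac d2\in\Z_{>0}\Big\}.
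\end{equation}
By (\ref{expansioneq}), $\Gamma^\circ$ is entire as well. For $i\geq1$ let $\OO_i=\C[s]/(s-u)^i$. Functions holomorphic at $u$ are mapped to $\OO_i$ by Taylor expansion. Let $W^i$ be the image in $W$ of the kernel of $\Gamma^\circ(s)$ on $W\otimes\OO_i$. This is a $K$-stable subspace. The theorem on elementary divisors, applied to each multiplicity space, gives
\begin{equation}\label{orddeteq}
 {\rm ord}_{s=u}\det\big(\Gamma^\circ(s)\,\big|\,\Hom_K(W,\tau)\big)=\sum_{i\geq1}[W^i:\tau].
\end{equation}
We shall express the spaces $W^i$ in terms of representations of $\hat\g$.

\subsection{Generalized Verma modules}
Put $t=s-\frac nr$. Let $\g$ act on $W$ by $\rho_t\circ\theta$, let $\bar V$ act by zero, and let $M(s)$ be the induced $\hat\g_\C$-module. We identify $w\in V$ with the linear function $(w|\,\cdot\,)$. Then
$$
 M(s)=\C[V]\otimes W.
$$
The subalgebra $V$ acts by multiplication, $\g$ preserves the degree, and $\bar V$ lowers it by one. After twisting by $\theta$, this is the generalized Verma module of highest weight $\mu+t\zeta=\Lambda(s)-\hat\delta$.

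Write $M=M(u)$. Regarding $s$ as an element of $\OO_i$, we get an $\OO_i$-linear action of $\hat\g$ on $M[i]=\C[V]\otimes W\otimes\OO_i$. Submodules of $M[i]$ are understood to be stable under $\OO_i$. They are graded, since ${\rm id}_V\in\g$ acts as the degree plus a fixed element of $\OO_i$. Let $M[i]'$ be the largest submodule whose component of degree zero vanishes. It is the radical of the contravariant form on $M[i]$. Its image $M^i$ in $M$ is the $i$-th term of the \emph{Jantzen filtration}, and $M/M^1$ is irreducible. Jantzen's sum formula \cite{J} is the identity
\begin{equation}\label{jantzeneq}
 \sum_{i\geq1}[M^i]=\sum_{\substack{\beta\in\Psi\\\langle\Lambda(u),\beta^\vee\rangle\in\Z_{>0}}}\Big[\,{\rm Ind}\Big(\big(\mathcal W(\sigma_\beta\Lambda(u))\otimes\chi^{-n/r}\big)\circ\theta\Big)\Big]
\end{equation}
in the Grothendieck group, where Ind denotes induction from $\g\oplus\bar V$.

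\subsubsection*{The fibre at $e$}
Let $E$ be a subquotient of one of these induced modules. Its fibre is $E(e)=E/\mathfrak m_eE$, where $\mathfrak m_e\subset\C[V]$ is the ideal of the point $e$. This is a finite-dimensional representation of $K$. Such fibres were used by Yamashita \cite{Y} to describe generalized Whittaker models.

The module $E$ is finitely generated over $\C[V]$ and has a compatible action of $G$. The locus where it is not locally free is a proper closed subvariety stable under $G$. It cannot contain $e$, whose orbit $\Omega$ is Zariski dense. Hence $E\mapsto E(e)$ is exact, and $E(e)\neq0$ if and only if the support of $E$ is all of $V_\C$. In particular, $M^i(e)$ is the subspace $\{f(e):f\in M^i\}$ of $M(e)=W$.

\subsection{A system of differential equations}
The Lie algebra $\hat\g$ acts on smooth functions $\varphi:\Omega\to W$ in the usual way,
$$
 (X.\varphi)(x)=-\varphi'(x)X(x)+\rho_t(X'(x))\varphi(x).
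$$
Let $\Phi_s(x)=\rho_t(p(x))=\Delta(x)^tF(x)$. Differentiating (\ref{pequiveq}) gives
\begin{equation}\label{linearsystemeq}
 \Phi_s'(x)(Tx)=\rho_t(T)\Phi_s(x)+\Phi_s(x)\rho_t(T^*)\qquad(T\in\g).
\end{equation}
We also have
\begin{equation}\label{systemeq}
 \Phi_s'(x)(P(x)w)=\rho_t(2x\bx w)\,\Phi_s(x)\qquad(w\in V).
\end{equation}
Indeed, at $x=e$ this is (\ref{linearsystemeq}) with $T=L(w)$. If $(x,w)$ is replaced by $(gx,\theta(g)w)$, then both sides are multiplied by $\rho_t(g)$ on the left and by $\rho_t(g^*)$ on the right.

Thus the functions $\Phi_sv$, $v\in W$, are annihilated by $\bar V$ and transform under $\g$ according to $\rho_t\circ\theta$. We obtain a $\hat\g$-homomorphism
$$
 \mathcal K:\:M(s)\longrightarrow C^\infty(\Omega,W),\qquad q\otimes v\longmapsto q(-\partial)\Phi_sv.
$$
It depends holomorphically on $s$, and so induces $\mathcal K_i:M[i]\to C^\infty(\Omega,W)\otimes\OO_i$.

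\begin{lemma}\label{kernellemma}
 The kernel of $\mathcal K_i$ is $M[i]'$.
\end{lemma}
\pf Since $\Phi_s(x)$ is invertible, the kernel has no non-zero element of degree zero. It is therefore contained in $M[i]'$. If the inclusion is strict, choose a homogeneous $f\in M[i]'$ of least degree $j\geq1$ with $\varphi=\mathcal K_if\neq0$. By minimality $\bar V.\varphi=0$, which means that $\varphi$ solves the system (\ref{systemeq}). So does $\Phi_s$, and $P(x)$ is invertible for $x\in\Omega$. Hence $\Phi_s^{-1}\varphi$ is constant on $\Omega$. But this function is homogeneous of degree $-j$, so it vanishes. This is a contradiction.\qed

\subsection{The fibre of the Jantzen filtration}
For $y\in\Omega$ define
$$
 R_s(y)=S(s)\sum_{\m\in\mathcal M(\rho)}\Gamma_\Omega(s+\m)\,F_\m(y^{-1}).
$$
Each $\m\in\mathcal M(\rho)$ is a restricted weight of $\rho$, so $m_1\leq\lambda_1$. Hence $\Delta(y)^{\lambda_1}R_s(y)$ is a polynomial in $y$ whose coefficients are entire in $s$. By (\ref{expansioneq}) and (\ref{Fmequiveq}),
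\begin{equation}\label{Requiveq}
 R_s(y)=\rho(g)\,\Gamma^\circ(s)\,\rho(g)^*\qquad\text{if }y^{-1}=ge.
\end{equation}

\begin{lemma}\label{laplacelemma}
 Let $k\geq0$ be an integer larger than $\lambda_1+{\rm Re}(u)$, and let $f\in M[i]$. Then $\Delta^kf\in M[i]'$ if and only if $R_s(y)f(y)=0$ in $W\otimes\OO_i$ for all $y\in\Omega$.
\end{lemma}
\pf Apply (\ref{laplaceeq}) to the entries of $\Delta(y)^{m_1}F_\m(y^{-1})$. For ${\rm Re}(s)$ sufficiently negative this gives
$$
 \int_\Omega e^{-(x|y)}F_\m(y^{-1})\Delta(y)^{-s}\,dy=\Gamma_\Omega\Big(\frac nr-s-\m^*\Big)\Delta(x)^tF_\m(x).
$$
Since $\frac nr=1+(r-1)\frac d2$ and $|\m|=|\lambda|$, Euler's reflection formula shows that
$$
 S(s)\,\Gamma_\Omega(s+\m)\,\Gamma_\Omega\Big(\frac nr-s-\m^*\Big)=(-1)^{|\lambda|}\pi^n.
$$
The right side does not depend on $\m$. Summing over $\m$ and differentiating with respect to $x$, we find for $f\in\C[V]\otimes W$ that
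$$
 \mathcal K(\Delta^kf)(x)=(-1)^{|\lambda|}\pi^{-n}\int_\Omega e^{-(x|y)}R_s(y)f(y)\,\Delta(y)^{k-s}\,dy.
$$
The integral converges and is holomorphic for ${\rm Re}(s)<k-\lambda_1$. The identity therefore holds near $s=u$, and we may reduce it modulo $(s-u)^i$. The Laplace transform is injective on each Taylor coefficient of the integrand, and $\Delta(y)^{k-s}$ is a unit in $\OO_i$. The assertion now follows from Lemma \ref{kernellemma}.\qed

\begin{proposition}\label{fibreprop}
 For all $i\geq1$ we have $M^i(e)=W^i$.
\end{proposition}
\pf Let $f\in M[i]'$. Then $\Delta^kf\in M[i]'$, and Lemma \ref{laplacelemma} at $y=e$ gives $\Gamma^\circ(s)f(e)=0$. This proves $M^i(e)\subset W^i$.

Conversely, let $v\in W\otimes\OO_i$ be annihilated by $\Gamma^\circ(s)$. Regard $A(y)=\Delta(y)^{\lambda_1}R_s(y)$ as a $\C$-linear endomorphism of $W\otimes\OO_i$ depending polynomially on $y$. By (\ref{Requiveq}) its rank is constant on $\Omega$, so the rank of $A(e)$ equals the rank of $A$ over the field of rational functions. By Cramer's rule, $Af=0$ has a rational solution $f$ that is regular at $e$ and satisfies $f(e)=v$. Multiplying by a common denominator with value $1$ at $e$, we may assume that $f$ is a polynomial. By Lemma \ref{laplacelemma}, $\Delta^kf\in M[i]'$, and the value of this element at $e$ is $v$.\qed

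\subsection{The determinant formula}
\begin{theorem}\label{detthm}
 Let $\tau$ be an irreducible representation of $K$. For $u\in\C$, and with $\omega(u)$ as in (\ref{omegaeq}), put
 \begin{equation}\label{exponenteq}
  e_\tau(u)=\sum_{\substack{\beta\in\Psi\\\langle\Lambda(u),\beta^\vee\rangle\in\Z_{>0}}}\big[\mathcal W(\sigma_\beta\Lambda(u)):\tau\big]\;-\;\omega(u)\,[\rho:\tau].
 \end{equation}
 These integers are non-negative. They vanish unless $u\in\frac12\Z$ and $-\lambda_1-(r-1)\frac d2<u\leq(r-1)\frac d2$. We have
 \begin{equation}\label{deteq}
  \det\big(\Gamma_\rho(s)\,\big|\,\Hom_K(W,\tau)\big)=\Gamma_\Omega(s)^{[\rho:\tau]}\prod_u(s-u)^{e_\tau(u)}.
 \end{equation}
 If $\tau$ occurs in $\rho$ exactly once, this is the eigenvalue of $\Gamma_\rho(s)$ on $\tau$.
\end{theorem}
\pf Apply the exact functor $E\mapsto E(e)$ to (\ref{jantzeneq}). The fibre of an induced module is the inducing module restricted to $K$, and neither $\theta$ nor $\chi$ affects this restriction. By Proposition \ref{fibreprop} and (\ref{orddeteq}), the sum in (\ref{exponenteq}) is the order at $u$ of the determinant of $\Gamma^\circ(s)$ on $\Hom_K(W,\tau)$. Since $\Gamma^\circ(s)=S(s)\Gamma_\Omega(s)Q(s)$, the determinant of $Q(s)$ on this space has order $e_\tau(u)$. It is a monic polynomial by Lemma \ref{polylemma}. This proves (\ref{deteq}) and $e_\tau(u)\geq0$.

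If $u\notin\frac12\Z$, then $2z_r\notin\Z$ at $s=u$. By Sect.\ \ref{confsec}, no $\langle\Lambda(u),\beta^\vee\rangle$ with $\beta\in\Psi$ is then an integer. If $u\leq-\lambda_1-(r-1)\frac d2$, then $z_1\leq0$. Since $\Lambda(u)$ is dominant for $\Sigma^+$ and $2\varepsilon_1$ is the highest element of $\Psi$, no $\langle\Lambda(u),\beta^\vee\rangle$ is then positive. In both cases $\omega(u)=0$, and so $e_\tau(u)=0$. Finally, if $u>(r-1)\frac d2$, then (\ref{gammadefeq}) converges and is positive definite, so that $Q(u)$ is invertible.\qed

\section{The poles}\label{polesec}
For $1\leq k\leq r$ let $V^{(k)}=\bigoplus_{k\leq i\leq j}V_{ij}$. This is a simple Euclidean Jordan algebra of rank $r-k+1$. The Lie algebra of its cone is identified with the span $\g^{(k)}$ of $V^{(k)}\bx V^{(k)}$, which is an ideal in the centralizer of $H_1,\ldots,H_{k-1}$ in $\g$. Let $\delta^{(k)}$ be the half-sum of its positive roots, and let $\Psi^{(k)}\subset\Psi$ be the set of weights of $V^{(k)}_\C$. The coroots of these weights lie in $\g^{(k)}_\C$. Define
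\begin{equation}\label{bdefeq}
 b_k=b_k(\rho)=\max\Big\{\Big\lceil\frac{\langle\mu,\beta^\vee\rangle}{\langle\zeta,\beta^\vee\rangle}\Big\rceil:\;\beta\in\Psi^{(k)},\;\langle\delta^{(k)},\beta^\vee\rangle=0\Big\}.
\end{equation}
Since $\mu$ is dominant and $2\varepsilon_r$ is the lowest element of $\Psi$, we have $b_k\geq\lambda_r\geq0$. Our aim is to show that $b_k$ is the least value of $m_k$ on $\mathcal M(\rho)$.

\subsection{Highest weight modules with full support}
Let $E$ be the irreducible quotient of a generalized Verma module for $\g\oplus V$ with highest weight $\xi-\hat\delta$. Give the set
$$
 Y_\xi=\{\beta\in\Psi:\:\langle\xi,\beta^\vee\rangle\in\Z_{\leq0}\}
$$
the usual order on roots. Its \emph{width} is the largest size of an antichain. Theorem 1.2 of \cite{BHXZ} computes the associated variety of $E$, which is its support, from this width. In particular, in the following three cases the support is all of $V_\C$ if and only if the width has the value indicated.
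\begin{enumerate}
 \item[(a)] $\hat\g_\C$ is simply laced and $\xi$ is integral: width $r$.
 \item[(b)] $\hat\g_\C$ is not simply laced and $\xi$ is integral: width $\frac{r+1}2$.
 \item[(c)] $\hat\g_\C$ is not simply laced and $\langle\xi,H_r\rangle\in\frac12+\Z$: width $\frac r2$.
\end{enumerate}

\begin{lemma}\label{firstrowlemma}
 We have $\min\{m_1:\:\m\in\mathcal M(\rho)\}=b_1$.
\end{lemma}
\pf Let $b\geq0$ be an integer, and take $u=-b$ in Sect.\ \ref{detsec}. By (\ref{pocheq}), $(-b)_\m\neq0$ if and only if $m_1\leq b$. The operators $F_\m(e)$ are linearly independent, so $\min m_1\leq b$ is equivalent to $Q(-b)\neq0$. As $\omega(-b)=0$, this is equivalent to $W^1\neq W$. By Proposition \ref{fibreprop}, it holds if and only if $M/M^1$ has full support.

We apply the criterion above with $\xi=\Lambda(-b)$, for which $\langle\xi,H_r\rangle\in(r-1)\frac d2+\Z$. If $d$ is even or $r=1$, we are in case (a). If $d=1$ and $r\geq3$ is odd, we are in case (b). If $d$ is odd and $r$ is even, we are in case (c), and then $Y_\xi$ consists of short roots. Let $\Psi_0=\{\beta\in\Psi:\langle\delta,\beta^\vee\rangle=0\}$. In the standard coordinates for $\g_\C$ this set is as follows.
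$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 V&\Psi&\Psi_0\\\hline
 {\rm Sym}(r,\R)&\varepsilon_i+\varepsilon_j,\;\;1\leq i\leq j\leq r&i+j=r+1\\
 {\rm Herm}(r,\C)&\varepsilon'_i+\varepsilon''_j,\;\;1\leq i,j\leq r&i+j=r+1\\
 {\rm Herm}(r,\mathbb H)&\varepsilon'_i+\varepsilon'_j,\;\;1\leq i<j\leq2r&i+j=2r+1\\
 r=2,\;d\text{ even}&\text{weights of }\C^{d+2}&\text{the two incomparable weights}\\
 r=2,\;d\text{ odd}&\text{weights of }\C^{d+2}&\text{the only short root in }\Psi\\
 {\rm Herm}(3,\mathbb O)&\text{weights of }\C^{27}&\text{the three weights of middle height}
\end{array}
$$
In each case $\Psi_0$ is the only antichain of the required size in $\Psi$, or among the short roots of $\Psi$ in case (c). For the first three rows, an antichain is a sequence of pairs $(i,j)$ with $i$ strictly increasing and $j$ strictly decreasing, and the required length leaves no choice. For rank two the claim is clear. For the last row it is read off from the Hasse diagram, which is reproduced in the appendix of \cite{BHXZ}.

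Thus $M/M^1$ has full support if and only if $\Psi_0\subset Y_\xi$. For $\beta\in\Psi_0$ the integer $\langle\xi,\beta^\vee\rangle$ equals $\langle\mu,\beta^\vee\rangle-b\langle\zeta,\beta^\vee\rangle$. The condition therefore amounts to $b\geq b_1$.\qed

\subsection{Restriction to subcones}
\begin{lemma}\label{allrowslemma}
 For every $k$ we have $\min\{m_k:\:\m\in\mathcal M(\rho)\}=b_k$.
\end{lemma}
\pf Objects attached to $V^{(k)}$ will carry a prime. Let $(\rho',W')$ be the $\g^{(k)}$-module generated by a highest weight vector of $W$. It is irreducible, and $b_1(\rho')=b_k(\rho)$. For $i<k$, the element $H_i$ acts on $W'$ by $\lambda_i$, and the spaces $\g_{ij}$ with $j>i$ annihilate $W'$. Write $y\in\Omega$ as
$$
 y=\bar n_1(x_1)\cdots\bar n_{k-1}(x_{k-1})\,(a_1c_1+\ldots+a_{k-1}c_{k-1}+y'),\qquad y'\in\Omega'.
$$
For $v_1,v_2\in W'$, equation (\ref{pequiveq}) gives
$$
 \langle F(y)v_1,v_2\rangle=a_1^{\lambda_1}\cdots a_{k-1}^{\lambda_{k-1}}\,\langle F'(y')v_1,v_2\rangle.
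$$
Hence $\m'\in\mathcal M(\rho')$ implies $(\lambda_1,\ldots,\lambda_{k-1},\m')\in\mathcal M(\rho)$. By Lemma \ref{firstrowlemma} for $V^{(k)}$, the value $b_k$ is attained.

Conversely, let $\m\in\mathcal M(\rho)$. Restricting to the points $c_1+\ldots+c_{k-1}+y'$, we see that $(m_k,\ldots,m_r)\in\mathcal M(\rho'')$ for some irreducible constituent $\rho''$ of $\rho|_{\g^{(k)}}$. By Lemma \ref{firstrowlemma}, $m_k\geq b_1(\rho'')$. It remains to show that $b_1(\rho'')\geq b_k(\rho)$.

Let $\Sigma_k$ be the set of positive roots of $\g_\C$ that are not roots of $\g^{(k)}_\C$, and let $\bar{\mathfrak u}$ be the sum of the root spaces for $-\Sigma_k$. As a $\g^{(k)}$-module, $W$ is a quotient of $\mathcal U(\bar{\mathfrak u})\otimes W'$. Therefore the highest weight of $\rho''$ is the restriction of $\mu$ minus a sum of elements of $\Sigma_k$. In view of (\ref{bdefeq}), it suffices to prove $\langle\alpha,\beta^\vee\rangle\leq0$ for $\alpha\in\Sigma_k$ and $\beta\in\Psi^{(k)}$. If $\alpha$ vanishes on $H_1,\ldots,H_{k-1}$, then it belongs to an ideal of their centralizer commuting with $\g^{(k)}$, and the pairing is zero. Otherwise $\alpha(H_i)>0$ for some $i<k$, while $\beta(H_i)=0$. All elements of $\Psi$ are non-negative on $H_i$, so $\beta-\alpha$ is not a root, and again $\langle\alpha,\beta^\vee\rangle\leq0$.\qed

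\subsection{The orders of the poles}
\begin{theorem}\label{polethm}
 Let $\mathbf b=(b_1,\ldots,b_r)$ be given by (\ref{bdefeq}). Then $\Gamma_\rho(s)/\Gamma_\Omega(s+\mathbf b)$ is an $\End(W)$-valued polynomial whose value at every $s\in\C$ is a non-zero operator. Consequently, the order of the pole of $\Gamma_\rho(s)$ at $s=u$ is exactly
 $$
  \#\Big\{k\in\{1,\ldots,r\}:\:u+b_k-(k-1)\frac d2\in\Z_{\leq0}\Big\}.
 $$
\end{theorem}
\pf By (\ref{expansioneq}) and Lemma \ref{allrowslemma}, the quotient equals
$$
 \sum_{\m\in\mathcal M(\rho)}q_\m(s)F_\m(e),\qquad q_\m(s)=\prod_{k=1}^r\;\prod_{b_k<l\leq m_k}\Big(s+l-1-(k-1)\frac d2\Big).
$$
By the linear independence of the $F_\m(e)$, we have to find, for given $u$, some $\m\in\mathcal M(\rho)$ with $q_\m(u)\neq0$. Consider the pairs of integers $(k,l)$ with $1\leq k\leq r$, $l>b_k$ and $u+l-1-(k-1)\frac d2=0$. If there are none, any $\m$ will do. Otherwise take the pair with least $k$, and use Lemma \ref{allrowslemma} to choose $\m$ with $m_k=b_k$. Every such pair $(k',l')$ satisfies $k'\geq k$ and $l'\geq l$. Hence $l'>m_k\geq m_{k'}$, and no factor of $q_\m(u)$ vanishes.\qed

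\section{An application}\label{applicationsec}
\subsection{Vector-valued Siegel modular forms}
Let $(\rho,W)$ be the irreducible polynomial representation of $\GL(r,\C)$ with highest weight $\lambda$. Let $f(Z)=\sum_{T>0}a(T)e^{2\pi i\,\tr(TZ)}$ be a Siegel cusp form of degree $r$, level one and weight $\rho$. For $v\in W$ and a positive definite half-integral matrix $T$, integration over $X={\rm Re}(Z)$ modulo $1$ gives
$$
 \int_{Y>0}\int_{X\bmod1}\big\langle\rho(Y)f(Z),\,v\,e^{2\pi i\,\tr(TZ)}\big\rangle\det(Y)^s\,dX\,d^*Y=\langle H(T,s)a(T),v\rangle,
$$
where
$$
 H(T,s)=\int_{Y>0}\rho(Y)\,e^{-4\pi\,\tr(TY)}\det(Y)^s\,d^*Y
$$
is Godement's operator. For variable $s$ it appears in each term of the unfolded Rankin--Selberg integral \cite{BM}. At $s=-\frac{r+1}2$ it computes the Petersson product of $f$ with a Poincar\'e series and normalizes Sturm's operator \cite{M}. At that point the numbers $z_j$ below are the coordinates $\lambda_j-j$ of the Harish-Chandra parameter.

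\begin{theorem}\label{siegelthm}
 Let $z_j=s+\lambda_j+\frac{r+1}2-j$ and $J_{ij}=\sqrt{-1}\,d\rho(E_{ij}-E_{ji})$, where the $E_{ij}$ are the matrix units. Put $A=(4\pi T)^{-1/2}$. Then
 $$
  H(T,s)=\det(4\pi T)^{-s}\,\rho(A)\,\Gamma_\rho(s)\,\rho(A),
 $$
 and the following statements hold.
 \begin{enumerate}
  \item $\Gamma_\rho(s)$ is the unique $\SO(r)$-equivariant operator that maps a highest weight vector $v$ to
  \begin{equation}\label{siegeleq}
   \prod_{j=1}^r\Gamma(z_j)\;\prod_{i<j}\frac{2^{1-z_i-z_j}\,\pi\,\Gamma(z_i+z_j)}{\Gamma\big(\frac{z_i+z_j+1+J_{ij}}2\big)\,\Gamma\big(\frac{z_i+z_j+1-J_{ij}}2\big)}\;v.
  \end{equation}
  The factors are applied to $v$ in the lexicographic order $(1,2),(1,3),\ldots,(r-1,r)$.
  \item Its determinant on each multiplicity space is given by (\ref{deteq}). The sum in (\ref{exponenteq}) runs over the substitutions $z_j\mapsto-z_j$ with $z_j\in\Z_{>0}$, and $(z_i,z_j)\mapsto(-z_j,-z_i)$ with $i<j$ and $z_i+z_j\in\Z_{>0}$, taken at $s=u$.
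  \item The poles of $H(T,s)$, counted with their orders, are those of $\prod_{k=1}^r\Gamma(s+b_k-\frac{k-1}2)$, where $b_k=\max_{i+j=r+k}\lceil\frac{\lambda_i+\lambda_j}2\rceil$.
 \end{enumerate}
\end{theorem}
\pf The first formula results from the substitution $Y\mapsto AYA$. For $d=1$, the eigenvalue $m$ of $J_{ij}$ corresponds to $\ell_1=\pm\frac m2$ in (\ref{Cformulaeq}). Statement 1 thus follows from Theorem \ref{productthm} and the duplication formula. Statement 2 is Theorem \ref{detthm} for the root system $C_r$. Finally, $\delta^{(k)}=\sum_{j\geq k}(\frac{r+k}2-j)\varepsilon_j$, so the roots occurring in (\ref{bdefeq}) are the $\varepsilon_i+\varepsilon_j$ with $i+j=r+k$. Statement 3 follows from Theorem \ref{polethm}.\qed

\subsection{An example in degree three}\label{examplesec}
Let $r=3$ and $\lambda=(4,2,0)$, so that $(z_1,z_2,z_3)=(s+5,s+2,s-1)$. The restriction of $\rho$ to $\SO(3)$ has constituents of dimensions $1,5,5,7,9$. By (\ref{sphericaleq}), the operator $Q(s)=\Gamma_\rho(s)/\Gamma_\Omega(s)$ acts on the trivial one by
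$$
 (s-\tfrac12)\,s\,(s+1)^2(s+\tfrac52)(s+4).
$$
Let $\tau$ be the representation on traceless symmetric matrices. The highest weight vector $v$ is fixed by the diagonal elements of $\SO(3)$, so $\psi\mapsto\psi(v)$ identifies $\Hom_K(W,\tau)$ with the plane of traceless diagonal matrices. Let $\sigma_{ij}$ interchange the $i$-th and $j$-th diagonal entries. On this plane $J_{ij}^2=2(1-\sigma_{ij})$. Hence the factor $(i,j)$ in (\ref{siegeleq}) is its value at $J_{ij}=0$ multiplied by $(z_i+z_j+\sigma_{ij})/(z_i+z_j+1)$. By (\ref{tauproducteq}), $Q(s)$ acts on the multiplicity space as
\begin{equation}\label{exampleeq}
 \tfrac18\,(s-\tfrac12)\,s\,(s+1)\;(2s+1+\sigma_{23})(2s+4+\sigma_{13})(2s+7+\sigma_{12}).
\end{equation}
The scalar factor $(s-\frac12)s(s+1)$ is $(s)_{\mathbf b}$ for $\mathbf b=(2,1,0)$, in agreement with Theorem \ref{polethm}.

Put $x=2s+4$. The product of the last three factors in (\ref{exampleeq}) has trace $2x^3-21x$ and determinant $(x^2-1)(x^2-4)(x^2-16)$. Its eigenvalues are
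$$
 x^3-\tfrac{21}2\,x\pm\tfrac12\sqrt{105\,x^2+256}.
$$
They have branch points, so they are not products of gamma functions, and no basis independent of $s$ diagonalizes $\Gamma_\rho(s)$.

\begin{thebibliography}{BHXZ}
\bibitem[BHXZ]{BHXZ} Z.~Bai, M.~Hunziker, X.~Xie, R.~Zierau: \emph{On the associated variety of a highest weight Harish-Chandra module.} Int.\ Math.\ Res.\ Not.\ (2025); arXiv:2402.08886.
\bibitem[BM]{BM} T.~Bouganis, S.~Mercuri: \emph{On the Rankin--Selberg method for vector valued Siegel modular forms.} arXiv:1811.05713.
\bibitem[C1]{C1} J.-L.~Clerc: \emph{Laplace transform and unitary highest weight modules.} J.\ Lie Theory 5 (1995), 225--240.
\bibitem[C2]{C2} J.-L.~Clerc: \emph{Unitarizable vector-valued holomorphic discrete series and the Laplace transform: an example.} J.\ Lie Theory 33 (2023), 133--148.
\bibitem[DG]{DG} H.~Ding, K.~Gross: \emph{Operator-valued Bessel functions on Jordan algebras.} J.\ Reine Angew.\ Math.\ 435 (1993), 157--196.
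\bibitem[EKM]{EKM} M.~Eguchi, S.~Koizumi, M.~Mamiuda: \emph{The expressions of the Harish-Chandra $C$-functions of semisimple Lie groups ${\rm Spin}(n,1)$, ${\rm SU}(n,1)$.} J.\ Math.\ Soc.\ Japan 51 (1999), 955--985.
\bibitem[FK]{FK} J.~Faraut, A.~Kor\'anyi: \emph{Analysis on Symmetric Cones.} Oxford University Press, 1994.
\bibitem[FOO]{FOO} J.~Frahm, G.~\'Olafsson, B.~{\O}rsted: \emph{The holomorphic discrete series contribution to the generalized Whittaker Plancherel formula.} arXiv:2203.14784.
\bibitem[GiK]{GiK} S.~Gindikin, F.~Karpelevich: \emph{Plancherel measure for symmetric Riemannian spaces of non-positive curvature.} Dokl.\ Akad.\ Nauk SSSR 145 (1962), 252--255.
\bibitem[Go]{Go} R.~Godement: \emph{Fonctions holomorphes de carr\'e sommable dans le demi-plan de Siegel.} S\'eminaire Henri Cartan 10 (1957/58), Expos\'e 6.
\bibitem[GH]{GH} K.~Gross, W.~Holman: \emph{Matrix-valued special functions and representation theory of the conformal group.\ I. The generalized gamma function.} Trans.\ Amer.\ Math.\ Soc.\ 258 (1980), 319--350.
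\bibitem[GK]{GK} K.~Gross, R.~Kunze: \emph{Bessel functions and representation theory.\ II.} J.\ Funct.\ Anal.\ 25 (1977), 1--49.
\bibitem[HN]{HN} J.~Hilgert, K.-H.~Neeb: \emph{Vector valued Riesz distributions on Euclidian Jordan algebras.} J.\ Geom.\ Anal.\ 11 (2001), 43--75.
\bibitem[J]{J} J.~C.~Jantzen: \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren.} Math.\ Ann.\ 226 (1977), 53--65.
\bibitem[M]{M} K.~Maurischat: \emph{Sturm's operator acting on vector valued $K$-types.} arXiv:1904.12463.
\bibitem[Y]{Y} H.~Yamashita: \emph{Cayley transform and generalized Whittaker models for irreducible highest weight modules.} Ast\'erisque 273 (2001), 81--137.
\end{thebibliography}
\end{document}
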